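\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\DeclareMathOperator\re{Re}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{An elementary proof of the Painlev\'e I asymptotics of Hankel determinants for a singular complex weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Dai and Zhao used the Deift--Zhou method to show that, near a critical value of $t<0$, the Hankel determinant and the recurrence coefficients of the weight $e^{-n(z-\log z+t/z)}$ are governed by a tronqu\'ee solution of Painlev\'e I. We prove this result, with the same error terms and for every value of the complex contour parameter, from one scalar differential equation. A contraction argument treats the two tritronqu\'ee cases, and a Volterra equation gives all the others. No equilibrium measure, parametrix or singular integral operator is needed. We also correct a constant in the formula for the leading coefficient.
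\end{abstract}

\section{Introduction and statement of results}

Let $n$ be a positive integer, $t<0$, $\delta>0$ and $\alpha\in\mathbb C$. Put $\Gamma_1=(2\delta,\infty)$, and let $\Gamma_2$ and $\Gamma_3$ be the upper and lower halves of the circle $|z-\delta|=\delta$, both directed from $0$ to $2\delta$. On $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ consider the weight
\begin{equation}\label{weight}
w(z;t)=c_jz^ne^{-n(z+t/z)},\quad z\in\Gamma_j,\qquad c_1=1,\ c_2=\alpha,\ c_3=1-\alpha .
\end{equation}
Write $\la p\ra=\int_\Gamma p\,w\,dz$, $\mu_j=\la z^j\ra$ and $D_k=\det(\mu_{i+j})_{i,j=0}^{k-1}$. The monic orthogonal polynomial $\pi_{k,n}$ exists and is unique when $D_k\neq0$. Its normalizing constant and recurrence coefficients are given by
\[
\gamma_{k,n}^{-2}=\la\pi_{k,n}^2\ra=\frac{D_{k+1}}{D_k},\qquad
z\pi_{k,n}=\pi_{k+1,n}+\alpha_{k,n}\pi_{k,n}+\beta_{k,n}\pi_{k-1,n}.
\]
We also set
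\[
a_{k,n}=\alpha_{k,n}-\frac{2k+1+n}{n},\qquad H_{k,n}=t\frac{d}{dt}\log D_k .
\]

For the corresponding weight on $(0,\infty)$ with $t>0$, the determinant $D_n$ is proportional to the Laplace transform of the Wigner time-delay distribution. Texier and Majumdar \cite{TM} found a phase transition in this model at a negative value $t_{cr}$. Xu, Dai and Zhao \cite{XDZ} proved that the transition is described by Painlev\'e I. Similar results hold for quartic and cubic potentials \cite{FIK,DK,BD}. The proof in \cite{XDZ}, the only one known to us, is a steepest descent analysis of a matrix Riemann--Hilbert problem. It requires a signed equilibrium measure, the opening of lenses, a global parametrix, Airy and Painlev\'e I local parametrices, and two orders of a small-norm expansion.

We work instead with the Painlev\'e III equation that Chen and Its \cite{CI} found for $a_{k,n}$. There are three steps.
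\begin{enumerate}
\item In Liouville variables, this equation is a small perturbation of Painlev\'e I along a whole path that starts at $t=0$, passes close to $t_{cr}$ and ends at $t=\infty$. A contraction gives a solution close to a tritronqu\'ee solution.
\item Its behavior at $t=0$ shows that this solution comes from \eqref{weight} for some $\alpha$. Its behavior at $t=\infty$ forces $\alpha=1$. Complex conjugation gives the case $\alpha=0$.
\item For both Painlev\'e equations, $\alpha$ enters linearly in the leading exponentially small term. Agreement at $\alpha=0$ and $\alpha=1$ then gives agreement for all $\alpha$. No Stokes constant has to be computed.
\end{enumerate}

Several ingredients are known. The identities of Section \ref{sec:id}, and the algebraic equation parametrized in Section \ref{sec:curve}, are due to Chen and Its for $t>0$. Painlev\'e I appears at a fold of a slowly varying equation in the work of Haberman \cite{Hab} and Chiba \cite{Chi}. Kawai and Takei \cite{KT} give the formal reduction of Painlev\'e equations with a large parameter to Painlev\'e I at a simple turning point. Integral equations in Boutroux-type variables are a standard tool for tronqu\'ee solutions \cite{JK,CHT}. Much finer versions of Lemma \ref{lem:ends} are in Pan and Prokhorov \cite{PP}. What we add is the global argument in steps 1--3, which identifies the limit and gives the rate.

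\subsection{The tronqu\'ee solutions of Painlev\'e I}

As in \cite{XDZ}, let $y_\alpha$ be the meromorphic solution of
\begin{equation}\label{PI}
y''=6y^2+s
\end{equation}
with Stokes multipliers $s_0=0$, $s_{-1}=i\alpha$, $s_1=i(1-\alpha)$, $s_{\pm2}=i$. Its Hamiltonian $\mathcal H_\alpha=\frac12y_\alpha'^2-2y_\alpha^3-sy_\alpha$ satisfies $\mathcal H_\alpha'=-y_\alpha$. We use only the following properties, due to Kapaev \cite{Kap}; see also \cite[Sections 2--3]{Dea}.
\begin{itemize}
\item[(T1)] $y_1(s)=\overline{y_0(\bar s)}$.
\item[(T2)] $y_1(s)=\sqrt{-s/6}+O(s^{-2})$ as $s\to\infty$ in any closed subsector of $-2\pi/5<\arg(-s)<6\pi/5$.
\item[(T3)] There is a constant $K$, independent of $\alpha$, such that as $s\to-\infty$,
\[
y_\alpha(s)-y_0(s)=\alpha K(-s)^{-1/8}\exp\left(-\tfrac15 2^{11/4}3^{1/4}(-s)^{5/4}\right)(1+o(1)).
\]
\end{itemize}
These properties concern only the limit function. They determine $y_\alpha$ and may be taken as its definition.

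\subsection{Statement of main results}

A dot denotes $t\,d/dt$. We begin with the identities for fixed degree.

\begin{thm}\label{thm:PIII}
Let $u=a_{k,n}/t$, $\theta=(2k+1+n)/n$ and $\theta_0=(2k+n)/n$. Then $u\to1$ as $t\to0^-$, and $u$ solves the Painlev\'e III equation
\begin{equation}\label{PIII}
(\log u)^{\cdot\cdot}=n^2F(t,u),\qquad F(t,u)=\theta tu+t^2u^2+u^{-1}-u^{-2}.
\end{equation}
Moreover,
\begin{align}
&\frac{d}{dt}\log\gamma_{k,n}^2=nu,\qquad
\frac{d}{dt}H_{k,n}=\frac{n^2}{2}\Big(1-\theta_0u-tu^2+\frac{\dot u}{n}\Big),\label{idH}\\
&4\beta_{k,n}=\theta_0^2-1+(u^{-1}-1)^2-\Big(tu-\frac{\dot u}{nu}\Big)^2.\label{idbeta}
\end{align}
\end{thm}

The main results are the double scaling limits of \cite[Theorems 2 and 3]{XDZ}. Put $t_{cr}=-\frac34(2^{1/3}-1)^2$ and
\[
a=a_{cr}=\tfrac12(3-2^{1/3}-2^{2/3}),\qquad b=b_{cr}=\tfrac32(1+2^{1/3}+2^{2/3}).
\]

\begin{thm}\label{thm:H}
Fix $\alpha\in\mathbb C$. Let $n\to\infty$ while
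\[
s^*=(2a)^{-3/5}(ab)^{-1/2}(b-a)^{2/5}\,n^{4/5}(t_{cr}-t)
\]
stays in a compact subset of $\mathbb R$ that contains no pole of $y_\alpha$. Then, uniformly,
\[
\frac{d}{dt}H_{n,n}=-\frac{n^2}{4}\left(\sqrt{\frac ab}+\sqrt{\frac ba}-2
-\frac{2(b-a)^{4/5}}{(2a)^{1/5}\sqrt{ab}}\,\frac{y_\alpha(s^*)}{n^{2/5}}+O(n^{-3/5})\right).
\]
\end{thm}

\begin{thm}\label{thm:rec}
Under the same assumptions, $\pi_{n-1,n}$, $\pi_{n,n}$ and $\pi_{n+1,n}$ exist for large $n$, and
\begin{align}
a_{n,n}&=\frac{t}{\sqrt{ab}}\left(1-\frac{2^{4/5}y_\alpha(s^*)}{a^{1/5}(b-a)^{1/5}n^{2/5}}+O(n^{-3/5})\right),\label{asy-a}\\
\beta_{n,n}&=\frac{(b-a)^2}{16}-\frac{(2a(b-a))^{4/5}y_\alpha(s^*)}{4n^{2/5}}+O(n^{-3/5}),\label{asy-beta}\\
\gamma_{n,n}^2&=\frac{2e^{-nl}}{\pi(b-a)}\left(1-\frac{2(2a)^{2/5}\mathcal H_\alpha(s^*)}{(b-a)^{3/5}n^{1/5}}+O(n^{-2/5})\right),\label{asy-gamma}
\end{align}
where
\begin{equation}\label{l}
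l=2\log\frac{b-a}{4}+2\log\frac{\sqrt a+\sqrt b}{2}-\frac{a+b}{2}-\frac{t}{\sqrt{ab}} .
\end{equation}
\end{thm}

\begin{rmk}
In \cite{XDZ}, $l$ is the Lagrange multiplier of a signed measure of mass one on $[a,b(t)]$, where $b(t)=b+O(t-t_{cr})$. Averaging the Euler--Lagrange equation against the arcsine law of this interval gives \eqref{l} with $b(t)$ in place of $b$. The equation that defines $b(t)$ there says that this expression is stationary in $b(t)$. So the two values of $l$ differ by $O((t-t_{cr})^2)$, which does not affect \eqref{asy-gamma}.

The arXiv version of \cite{XDZ} prints the coefficient of $\mathcal H_\alpha n^{-1/5}$ in \eqref{asy-gamma} as $+2(2a)^{4/5}(b-a)^{-1/5}$. That value is incompatible with \eqref{asy-a} and the first identity in \eqref{idH}. The computation in the last section of \cite{XDZ} gives our coefficient once the sign of the constant $r_1$ there is reversed.
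\end{rmk}

\begin{rmk}
Theorem 1 of \cite{XDZ} also carries over to $\Gamma$ the fixed-degree result of \cite{CI} that $D_k$ is a $\tau$-function up to elementary factors. We neither use nor reprove that statement.
\end{rmk}

Section \ref{sec:finite} proves Theorem \ref{thm:PIII} and describes $u$ at $t=0$ and $t=\infty$. Section \ref{sec:normal} brings the two Painlev\'e equations to a common form, and Section \ref{sec:analysis} compares their solutions. Theorems \ref{thm:H} and \ref{thm:rec} are deduced in Section \ref{sec:proofs}.

\section{Finite Hankel determinants and the Painlev\'e III equation}\label{sec:finite}

In this section $n$ is fixed and is omitted from subscripts. The factor $e^{-nt/z}$ is bounded outside the circle $|z-\delta|=\delta$, so $\Gamma_2$ and $\Gamma_3$ may be deformed to leave the origin along the negative axis. The integral over $\Gamma_2\cup\Gamma_1$ is then the continuation of $\int_0^\infty$ from $\arg t=0$ to $\arg t=\pi$, and $\Gamma_3-\Gamma_2$ is a positive loop around $0$. Hence, for $j\ge-1$ and $\nu=n+j+1$,
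\begin{equation}\label{moments}
\mu_j=2t^{\nu/2}K_\nu(2n\sqrt t)+2\pi i(1-\alpha)(-1)^\nu t^{\nu/2}I_\nu(2n\sqrt t),\qquad\arg t=\pi .
\end{equation}
This continues $\mu_j$ to the Riemann surface of $\log t$. As $t\to0^-$, the moments equal those of the Laguerre weight $z^ne^{-nz}$ up to $O(t\log|t|)$. In particular no $D_k$ vanishes identically, and all quantities below are meromorphic on that surface.

\subsection{Differential identities}\label{sec:id}

\begin{proof}[Proof of Theorem \ref{thm:PIII}]
For every polynomial $p$ independent of $t$,
\begin{equation}\label{rules}
\la(zp)'\ra=n\la(z-1-t/z)p\ra,\qquad \partial_t\la p\ra=-n\la p/z\ra .
\end{equation}
The integration by parts leaves no boundary terms because $c_2+c_3=c_1$. Write $h_k=\la\pi_k^2\ra$, $\pi_k=z^k+\mathfrak p_kz^{k-1}+\cdots$, and
\[
u_k=\la\pi_k^2/z\ra/h_k,\qquad v_k=\la\pi_k\pi_{k-1}/z\ra/h_{k-1},\qquad v_0=\beta_0=0 .
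\]
Recall that $\alpha_k=\mathfrak p_k-\mathfrak p_{k+1}$ and $\beta_k=h_k/h_{k-1}$. The first rule in \eqref{rules}, with $p=\pi_k^2$ and $p=\pi_k\pi_{k-1}$, gives
\begin{equation}\label{e1}
\alpha_k=\theta+tu_k,\qquad \beta_k=tv_k-\mathfrak p_k/n .
\end{equation}
Thus $u=u_k$. For the Laguerre weight, $0=\la(\pi_k^2)'\ra=nh_k(1-u_k)$, so $u\to1$ as $t\to0^-$. Differentiating $\la\pi_k^2\ra=h_k$ and $\la\pi_k\pi_{k-1}\ra=0$ in $t$ gives
\begin{equation}\label{e2}
h_k'=-nu_kh_k,\qquad \mathfrak p_k'=nv_k .
\end{equation}
Hence $H_k=-n\sum_{j<k}a_j$ and $H_k'=n\mathfrak p_k'=n^2v_k$.

Next we have
\begin{equation}\label{e3}
v_{k+1}+v_k=1-\alpha_ku_k,\qquad v_k(v_k-1)=\beta_ku_ku_{k-1}.
\end{equation}
The first identity is the recurrence relation paired with $\pi_k/z$. The second follows from
\begin{align*}
&u_kh_k=\pi_k(0)\la\pi_k/z\ra,\qquad v_kh_{k-1}=\pi_{k-1}(0)\la\pi_k/z\ra,\\
&(v_k-1)h_{k-1}=\pi_k(0)\la\pi_{k-1}/z\ra .
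\end{align*}
Taking differences in $k$ in \eqref{e3} and \eqref{e1}, we get
\[
\beta_{k+1}u_{k+1}-\beta_ku_{k-1}=-\alpha_k(v_{k+1}-v_k),\qquad
\beta_{k+1}-\beta_k=t(v_{k+1}-v_k)+\alpha_k/n .
\]
Add $u_k$ times the second relation to the first. This shows that the difference of the two sides of
\begin{equation}\label{e4}
\beta_k(u_k+u_{k-1})=k/n-\theta_0v_k
\end{equation}
is independent of $k$. It vanishes at $k=0$, so \eqref{e4} holds.

By \eqref{e1} and \eqref{e2}, $(tu)'=n(v_k-v_{k+1})$ and $\dot v_k=\beta_k'=n\beta_k(u_{k-1}-u_k)$. Put $X=(2v_k-1)/u$ and eliminate $v_{k+1}$, $u_{k-1}$ and $\beta_k$ by \eqref{e3} and \eqref{e4}. The result is
\[
\dot u/u=n(X+\theta_0+tu),\qquad \dot X=n(u^{-1}-u^{-2}-tuX).
\]
These two equations give \eqref{PIII}. The first of them, with $H_k'=n^2v_k$ and \eqref{e2}, gives \eqref{idH}. Finally, \eqref{e3} and \eqref{e4} give $4\beta_k=u^{-2}-2u^{-1}-2\theta_0X-X^2$, which is \eqref{idbeta}.
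\end{proof}

\subsection{Behavior at zero and at infinity}

We write $u^\alpha$ to show the dependence on $\alpha$.

\begin{lem}\label{lem:ends}
Let $k$ and $n$ be fixed.
\begin{itemize}
\item[(a)] As $t\to0^-$, we have $u^\alpha=1+O(t\log|t|)$ and $u^\alpha-u^0=\alpha C_{k,n}t^n(1+o(1))$, where $C_{k,n}\ne0$ is independent of $\alpha$.
\item[(b)] If $\alpha\neq1$, then $tu^\alpha\sim-\sqrt t$ as $t\to\infty$ with $\arg t\to2\pi/3$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $u=\la\pi_k^2/z\ra/h_k$ is rational in $\mu_{-1},\dots,\mu_{2k}$. It is regular at the Laguerre moments, and there $\partial u/\partial\mu_{-1}=\pi_k(0)^2/h_k\neq0$. By \eqref{moments}, passing from $0$ to $\alpha$ changes $\mu_j$ by $-2\pi i\alpha(-nt)^\nu(1+O(t))/\nu!$. The term $j=-1$ dominates.

(b) Put $\tau=\sqrt t$, so that $\arg\tau\to\pi/3$. The $K$-term in \eqref{moments} is exponentially small. The $I$-term contributes to $\la p\ra$ the integral
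\[
i(1-\alpha)\int_{-\pi}^{\pi}p(z)z^{n+1}e^{2n\tau\cos x}\,dx,\qquad z=-\tau e^{ix}.
\]
Let $\zeta=(z+\tau)/\sqrt\tau$. By Laplace's method at $x=0$, the ratio $\la\zeta^j\ra/\la1\ra$ tends to $(-i)^j$ times the $j$-th moment of a centered Gaussian law. The Hankel determinants of these limits are nonzero. So the recurrence coefficients in the variable $\zeta$ stay bounded, and $\alpha_k=-\tau+O(|\tau|^{1/2})$.
\end{proof}

\section{The algebraic approximation and a normal form}\label{sec:normal}

From now on $k=n$. Put $m=1+1/(2n)$ and $c=m/(m+1)$, so that $\theta=2m+1$. All estimates are uniform for $m$ near $1$.

\subsection{The turning point}\label{sec:curve}

In the variables $A=tu$ and $P=1/u$, the curve $F=0$ is the conic $A^2+\theta A+P-P^2=0$. It is parametrized by
\[
A=\frac{(m+1)(r-c)(r-1)}{2r},\qquad P=\frac{(m+1)(r-c)(r+1)}{2r},\qquad t=T(r)=AP .
\]
Let $Q$ be the value of $u\,\partial_uF$ on the curve. Then
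\begin{align*}
&Q=A(2A+\theta)+P(2P-1)=(m+1)^2\,\frac{(r-c)(r^3-c)}{r^2},\\
&\frac{T'}{T}=\frac{2(r^3-c)}{r(r-c)(r^2-1)} .
\end{align*}
At $r=1$ we have $t=0$ and $P=Q=1$. The turning point is $r_*=c^{1/3}$, and a lower star denotes values there. The map $T$ increases from $t_*<0$ to $0$ on $[r_*,1]$.

Put $\kappa=-A_*(2A_*+\theta)>0$. Since $Q_*=0$, we also have $\kappa=P_*(2P_*-1)$, and the equation of the conic gives $P_*^2-A_*^2=2\kappa$. Hence, at the turning point,
\[
t\partial_tF=-\kappa,\qquad u\partial_uF=0,\qquad (u\partial_u)^2F=3(A_*^2-P_*^2)=-6\kappa .
\]
For $m=1$ we have $r_*=2^{-1/3}$, and direct substitution gives
\begin{equation}\label{values}
\begin{aligned}
&t_*=t_{cr},\quad A_*=-a,\quad P_*=\sqrt{ab},\quad 2\kappa=a(b-a),\quad b=6-3a,\\
&\frac{(1+r_*)^2}{2r_*}=\frac{(b-a)^2}{16},\qquad 1+r_*=\frac{(\sqrt a+\sqrt b)^2}{4}.
\end{aligned}
\end{equation}
For $m=1+1/(2n)$ these relations hold up to $O(1/n)$.

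Now rescale by
\begin{equation}\label{scale}
\eps=\Big(\frac{8}{\kappa n^2}\Big)^{1/5},\qquad t=t_*e^{\eps^2s/2},\qquad u=P_*^{-1}e^{-\eps Y}.
\end{equation}
Equation \eqref{PIII} becomes $Y''=\Phi_n(s,Y):=\eps^{-2}\Phi(\eps^2s,\eps Y)$, where
\begin{equation}\label{Phi}
\Phi(S,U)=-\frac2\kappa F\big(t_*e^{S/2},P_*^{-1}e^{-U}\big)=S+6U^2+O(|U|^3+|SU|+|S|^2).
\end{equation}
We give Painlev\'e I the index $\infty$, so that $\Phi_\infty=6Y^2+s$. A formula without an index applies to both equations.

\subsection{The Liouville transformation}

Let $\widehat Y(s)$ be the following root of the right-hand side, and let $q(s)$ be the $Y$-derivative of the right-hand side at that root:
\[
\widehat Y_n=\eps^{-1}\log\frac{P}{P_*},\quad q_n=\frac{2Q}{\kappa\eps},\qquad
\widehat Y_\infty=\sqrt{-s/6},\quad q_\infty=12\widehat Y_\infty .
\]
These functions are positive for $s<0$, and their powers are continued from there. The substitution
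\[
\xi=\int_s^0\sqrt q\,ds,\qquad Y=\widehat Y+q^{-1/4}Z
\]
turns each equation into
\begin{equation}\label{normal}
\frac{d^2Z}{d\xi^2}=Z+G(\xi,Z),\qquad G=f+gZ+NZ^2 .
\end{equation}
Here, with primes denoting $d/ds$,
\begin{align*}
&f=-q^{-3/4}\widehat Y'',\qquad g=-q^{-3/4}(q^{-1/4})'',\\
&N=q^{-5/4}\int_0^1(1-x)\,\partial_Y^2\Phi_{\bullet}(s,\widehat Y+xq^{-1/4}Z)\,dx,\qquad\bullet\in\{n,\infty\}.
\end{align*}
For Painlev\'e I, $\xi=\frac152^{11/4}3^{1/4}(-s)^{5/4}$ and
\begin{equation}\label{Ginf}
q_\infty=(30\xi)^{2/5},\quad f_\infty=12(30\xi)^{-3/2},\quad g_\infty=-\tfrac{9}{100}\xi^{-2},\quad N_\infty=6(30\xi)^{-1/2}.
\end{equation}
For Painlev\'e III, $\xi=n\eta(r)$, where
\[
\eta(r)=-\int_{r_*}^r\sqrt Q\,\frac{T'}{T}\,dr=2(m+1)\int_{r_*}^r\frac{(r^3-c)^{3/2}}{r^2(r-c)^{1/2}(1-r^2)}\,dr,
\]
and
\begin{equation}\label{uZ}
uP=\exp(-\eps q_n^{-1/4}Z)=\exp\big(-\sqrt{2/n}\,Q^{-1/4}Z\big).
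\end{equation}
The interval $t_*<t<0$ corresponds to $0<\xi<\infty$. As $t\to0^-$ with $n$ fixed, $\xi+n\log|t|$ has a finite limit, because $Q=1+O(t)$.

\subsection{The path of integration}

We need a path to $t=\infty$ along which $\re\xi$ is monotone.

\begin{lem}\label{lem:ray}
On the ray $r=r_*+\sigma e^{i\pi/3}$, $\sigma>0$, the angle $\chi=\arg(-d\eta/d\sigma)$ satisfies $\sup|\chi|<\pi/2$. Moreover, $\chi\to-\pi/6$ as $\sigma\to0$.
\end{lem}

\begin{proof}
For real $x$ let $\vartheta_x=\arg(r-x)\in(0,\pi)$. This angle increases with $x$, and $\vartheta_{r_*}=\pi/3$. Write $r^3-c=(r-r_*)\,r\,(r+r_*+r_*^2/r)$, and let $\psi$ be the argument of the last factor. Then
\[
\chi=\tfrac{5\pi}{6}+\tfrac32\psi-\tfrac12\vartheta_0-\tfrac12\vartheta_c-\vartheta_1-\vartheta_{-1}.
\]
Since $|r|>r_*$, we have $0<\psi<\vartheta_{-r_*}<\vartheta_0<\vartheta_c$.

In the triangle with vertices $-1,-r_*,r$, the side $1-r_*$ is shorter than $|r+r_*|$. Hence $\vartheta_{-r_*}<2\vartheta_{-1}$, so $3\psi<\vartheta_0+\vartheta_c+2\vartheta_{-1}$ and $\chi<5\pi/6-\vartheta_1<\pi/2$.

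Since $2^{-1/3}>3/4$, we have $\re r>(1+c)/2$. Hence $|r-c|>|r-1|$, so $\vartheta_c+\vartheta_1<\pi$ and $\chi>-\pi/6-\vartheta_{-1}>-\pi/2$.

The limits of $\chi$ at $\sigma=0$ and $\sigma=\infty$ are $-\pi/6$ and $\pi/3$. Compactness finishes the proof.
\end{proof}

Let $R\ge4$, and let $n$ be large in terms of $R$. The image of the ray under $\xi=n\eta$ meets the line $\re\xi=-R$ at one point $\xi_R$, and $\xi_R\to-R+iR/\sqrt3$ as $n\to\infty$. Let $\mathcal C$ consist of the part of this image with $\re\xi\le-R$, the segment $[\xi_R,R]$, and the half-line $[R,\infty)$. The segment corresponds to a small arc near $r_*$, where $\eta^{2/5}$ is a conformal coordinate.

By Lemma \ref{lem:ray}, $\mathcal C$ is the graph of a Lipschitz function on $\mathbb R$. On it, $|\xi|\ge R/4$, and $\arg\xi$ lies in a closed subinterval of $[0,3\pi/2)$. The Lipschitz constant and the subinterval do not depend on $R$ or $n$. At the left end of $\mathcal C$,
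\begin{equation}\label{leftend}
t\to\infty,\qquad \arg t=2\vartheta_c-2\vartheta_0+\vartheta_1+\vartheta_{-1}\to2\pi/3,\qquad A\sim\sqrt t .
\end{equation}

Put $\rho=|\xi|^{-11/10}$. From here on, $C$ denotes constants independent of $R$ and $n$.

\begin{lem}\label{lem:G}
For $\xi\in\mathcal C$ and $|Z|\le\rho$,
\[
|G_n-G_\infty|+|\partial_Z(G_n-G_\infty)|\le C\eps\rho,\qquad |\partial_ZG|\le C\rho,\qquad|\partial_Z^2G_\infty|\le C .
\]
Also, as functions of $\xi\ge R$,
\begin{equation}\label{Aq}
Aq_n^{-3/4}=A_*q_\infty^{-3/4}\big(1+O(\eps\xi^{2/5})\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Ginf} and Cauchy's estimate in $Z$, the bounds on $G$ follow if, for $|Z|\le2$,
\begin{equation}\label{fgN}
|f_n-f_\infty|\le C\eps|\xi|^{-11/10},\quad |g_n-g_\infty|\le C\eps|\xi|^{-8/5},\quad |N_n-N_\infty|\le C\eps .
\end{equation}

Suppose first that $r$ lies in a small fixed disc around $r_*$. There $\varsigma=\eps\sqrt{-s/6}$ is a conformal coordinate, since $r_*$ is a simple critical point of $T$. By \eqref{Phi},
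\[
\eps\widehat Y_n=\varsigma(1+O(\varsigma)),\qquad \eps q_n=12\varsigma(1+O(\varsigma)).
\]
The error terms are analytic in $\varsigma$, so they may be differentiated and integrated. Thus $\xi$, $f_n$ and $g_n$ equal their Painlev\'e I expressions times $1+O(\varsigma)$, and $|\varsigma|\asymp\eps|\xi|^{2/5}$. The same holds for $N_n$: since $|\xi|\ge1$, we have $\partial_Y^2\Phi_n=12+O(\varsigma)$ in its defining integral. With \eqref{Ginf}, this gives \eqref{fgN} and \eqref{Aq} in the disc.

Outside the disc, $|\xi|\ge n/C$, so $\eps|\xi|^{2/5}\ge1/C$. It is therefore enough to prove $f_n=O(|\xi|^{-3/2})$, $g_n=O(|\xi|^{-2})$ and $N_n=O(n^{-1/2})$. The dot is now $(T/T')\,d/dr$, and
\begin{align*}
&f_n=-2^{-1/2}n^{-3/2}Q^{-3/4}(\log P)^{\cdot\cdot},\qquad g_n=-n^{-2}Q^{-3/4}(Q^{-1/4})^{\cdot\cdot},\\
&|N_n|\le Cn^{-1/2}|Q|^{-5/4}|r|^2 .
\end{align*}
Only the two ends of the path need attention. As $r\to1$, the dotted terms are $O(1-r)=O(e^{-\eta})$. As $r\to\infty$, we have $T/T'\sim r/2$, $|Q|\asymp|r|^2$ and $|\eta|\asymp|r|$. The three bounds follow. For real $r$ outside the disc, $Aq_n^{-3/4}/q_\infty^{-3/4}=O(\eta^{3/10}e^{-\eta})$ is bounded, which gives \eqref{Aq}.
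\end{proof}

\section{Comparison of solutions}\label{sec:analysis}

Let $Z_n^\alpha$ and $Z_\infty^\alpha$ be the solutions of \eqref{normal} that correspond to $u^\alpha$ and $y_\alpha$. By Lemma \ref{lem:ends}(a), for each fixed $n$ the function $Z_n^\alpha$ is defined for large positive $\xi$ and decays exponentially. Lemma \ref{lem:ends}(a) and (T3) give, for both equations,
\begin{equation}\label{lambda}
Z^\alpha-Z^0=\alpha\lambda e^{-\xi}(1+o(1)),\qquad\xi\to+\infty .
\end{equation}
The constants $\lambda_n$ and $\lambda_\infty$ do not depend on $\alpha$, and $\lambda_n\ne0$.

By (T1)--(T3), $Z_\infty^1=O(|\xi|^{-3/2})$ on $\mathcal C$ and $Z_\infty^\alpha=O(\xi^{-3/2})$ as $\xi\to+\infty$. We fix $\alpha$, take $R$ large in terms of $\alpha$, and then let $n\to\infty$. In particular we may assume that $|Z^1_\infty|\le\rho/4$ on $\mathcal C$ and $|Z_\infty^\alpha|\le\rho/4$ on $[R,\infty)$. Constants in $O$-terms may now depend on $\alpha$ and $R$.

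\subsection{Small solutions on a half-line}

\begin{lem}\label{lem:lin}
Let $\phi$ be continuous on $[R',\infty)$ with $\|\phi\|_1\le1/2$. The bounded solutions of $d''=(1+\phi)d$ are the constant multiples of a function $e^{-\xi}\omega[\phi]$, where
\[
\omega[\phi](+\infty)=1,\qquad|\omega[\phi]-1|\le\tfrac13,\qquad|\omega[\phi]-\omega[\tilde\phi]|\le\|\phi-\tilde\phi\|_1 .
\]
\end{lem}

\begin{proof}
Solve
\[
\omega(\xi)=1+\frac12\int_\xi^\infty\big(1-e^{2(\xi-x)}\big)\phi(x)\omega(x)\,dx
\]
by iteration. The integral operator has norm at most $1/4$ on bounded functions, which gives the stated properties. The second solution $e^{-\xi}\omega\int_{R'}^\xi e^{2x}\omega^{-2}dx$ is unbounded.
\end{proof}

Call a solution of \eqref{normal} \emph{small} on $[R',\infty)$, where $R'\ge R$, if $|Z|\le\rho$ there. The difference $d=Z-\tilde Z$ of two small solutions satisfies $d''=(1+\phi)d$ with
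\begin{equation}\label{phi}
\phi=\int_0^1\partial_ZG(\xi,\tilde Z+xd)\,dx .
\end{equation}
By Lemma \ref{lem:G}, $\|\phi\|_1\le CR^{-1/10}\le1/2$. So $e^\xi d$ has a limit at $+\infty$, and $d\equiv0$ if this limit is zero.

\subsection{The tritronqu\'ee cases}

\begin{prop}\label{prop:tri}
For $j=0,1$, the solution $Z_n^j$ extends to $[R,\infty)$, and $|Z_n^j-Z_\infty^j|\le C\eps\rho$ there.
\end{prop}

\begin{proof}
Orient $\mathcal C$ from left to right. For continuous $E$ on $\mathcal C$ put $\|E\|=\sup|E|/\rho$, and define
\[
(\mathcal TE)(\xi)=-\frac12\int_{\mathcal C}e^{\mp(\xi-x)}\Big[G_n\big(x,Z_\infty^1(x)+E(x)\big)-G_\infty\big(x,Z_\infty^1(x)\big)\Big]dx ,
\]
with the sign chosen so that the exponent has nonpositive real part. Since $\mathcal C$ is a Lipschitz graph and $\rho(x)\le\rho(\xi)(1+|\xi-x|)^{11/10}$,
\[
\int_{\mathcal C}e^{-|\re(\xi-x)|}\rho(x)\,|dx|\le C\rho(\xi).
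\]
By Lemma \ref{lem:G}, $\|\mathcal T0\|\le C\eps$, and on the ball $\|E\|\le1/4$ the map $\mathcal T$ has Lipschitz constant at most $CR^{-11/10}\le1/2$. So $\mathcal T$ has a fixed point with $\|E\|\le C\eps$.

The function $\tilde Z=Z_\infty^1+E$ solves $\tilde Z''=\tilde Z+G_n(\xi,\tilde Z)$ along $\mathcal C$, and $\tilde Z'$ is continuous at the corners. It is therefore the restriction of an analytic solution.

Both $\tilde Z$ and $Z_n^0$ are small on some half-line, so $e^\xi(\tilde Z-Z_n^0)$ has a limit. Since $\lambda_n\ne0$, we can write this limit as $\alpha'\lambda_n$ with $\alpha'\in\mathbb C$. By \eqref{lambda}, $\tilde Z-Z_n^{\alpha'}=o(e^{-\xi})$, and hence $\tilde Z=Z_n^{\alpha'}$. Continue this identity to the left end of $\mathcal C$. There \eqref{uZ} and \eqref{leftend} give $tu^{\alpha'}\sim A\sim+\sqrt t$. By Lemma \ref{lem:ends}(b), $\alpha'=1$.

For $t<0$, complex conjugation exchanges the moments for $\alpha=1$ and $\alpha=0$. Together with (T1), this gives $Z^0=\overline{Z^1}$ on $[R,\infty)$ for both equations, which settles the case $j=0$.
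\end{proof}

\subsection{General $\alpha$}

\begin{prop}\label{prop:gen}
The solution $Z_n^\alpha$ extends to $[R,\infty)$, and $Z_n^\alpha-Z_\infty^\alpha=O(\eps\rho)$ there.
\end{prop}

\begin{proof}
Put $d^\alpha=Z^\alpha-Z^0$, and let $\phi^\alpha$ be the function \eqref{phi} for this pair. On any half-line where $Z_n^\alpha$ is small, Lemmas \ref{lem:G} and \ref{lem:lin}, Proposition \ref{prop:tri} and \eqref{lambda} give
\begin{equation}\label{d}
d^\alpha=\alpha\lambda e^{-\xi}\omega[\phi^\alpha],\qquad
|\phi_n^\alpha-\phi_\infty^\alpha|\le C\eps\rho+C|d_n^\alpha-d_\infty^\alpha| .
\end{equation}

First apply this with parameter $1$ in place of $\alpha$. By Proposition \ref{prop:tri}, $d_n^1-d_\infty^1=O(\eps\rho)$, so $\omega[\phi_n^1]-\omega[\phi_\infty^1]=O(\eps)$. Evaluating \eqref{d} at $\xi=R$ gives
\[
\lambda_n=\lambda_\infty+O(\eps).
\]

Take $R$ so large that $\frac43|\alpha|(|\lambda_\infty|+1)e^{-\xi}\le\rho/4$ for $\xi\ge R$. If $Z_n^\alpha$ is small on $[R',\infty)$, then \eqref{d} improves the bound to $|Z_n^\alpha|\le|Z_n^0|+\rho/4\le3\rho/4$. By continuity, $Z_n^\alpha$ extends to all of $[R,\infty)$ and is small there.

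Finally, $\Delta=\sup_{\xi\ge R}e^\xi|d_n^\alpha-d_\infty^\alpha|$ is finite. By \eqref{d} and Lemma \ref{lem:lin},
\[
\Delta\le\tfrac43|\alpha||\lambda_n-\lambda_\infty|+|\alpha\lambda_\infty|\,\|\phi_n^\alpha-\phi_\infty^\alpha\|_1
\le O(\eps)+C|\alpha\lambda_\infty|e^{-R}\Delta .
\]
For large $R$ the last coefficient is at most $1/2$, so $\Delta=O(\eps)$.
\end{proof}

\begin{prop}\label{prop:Y}
Let $Y_n$ correspond to $u^\alpha$ under \eqref{scale}. Then $Y_n=y_\alpha+O(\eps)$ and $Y_n'=y_\alpha'+O(\eps)$, uniformly on compact subsets of $\mathbb C$ that contain no pole of $y_\alpha$.
\end{prop}

\begin{proof}
On $[R,R+1]$, the difference $Z_n^\alpha-Z_\infty^\alpha$ is $O(\eps)$. By \eqref{normal} so is its second derivative, and hence so is its first derivative. On this interval $\varsigma=O(\eps)$, so the two Liouville substitutions and their derivatives agree up to $O(\eps)$. This proves the claim at the point $s_0$ where $n\eta=R$.

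By \eqref{Phi}, $\Phi_n=\Phi_\infty+O(\eps)$ on bounded sets. Now apply Gronwall's inequality along paths of bounded length that start at $s_0$ and keep a fixed distance from the poles of $y_\alpha$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:rec}]
By \eqref{values} and \eqref{scale},
\[
\eps=\frac{2^{4/5}(1+O(1/n))}{(a(b-a))^{1/5}n^{2/5}},\qquad s=s^*+O(n^{-1/5}).
\]
Proposition \ref{prop:Y} therefore gives
\[
u=\frac{1-\eps y_\alpha(s^*)+O(n^{-3/5})}{\sqrt{ab}},\qquad \frac{\dot u}{n}=O\Big(\frac1{n\eps}\Big)=O(n^{-3/5}).
\]
The first formula is \eqref{asy-a}. Insert both into \eqref{idH} and \eqref{idbeta}, with $\theta_0=3$ and $t=-a\sqrt{ab}+O(n^{-4/5})$. Using \eqref{values} and the equation of the conic, we obtain
\begin{align*}
\frac{d}{dt}H_{n,n}&=-\frac{n^2}{4}\left(\frac{a+b}{\sqrt{ab}}-2-\frac{b-a}{\sqrt{ab}}\,\eps y_\alpha(s^*)+O(n^{-3/5})\right),\\
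4\beta_{n,n}&=\frac{(b-a)^2}{4}-a(b-a)\,\eps y_\alpha(s^*)+O(n^{-3/5}).
\end{align*}
These are Theorem \ref{thm:H} and \eqref{asy-beta}.

A zero of $D_n$ would be a pole of $H_{n,n}'$, so $D_n\neq0$. Next, $D_{n+1}\ne0$ because $(\log(D_{n+1}/D_n))'=-nu$ is finite. Lastly, $D_{n-1}\ne0$ because $\beta_{n,n}=D_{n+1}D_{n-1}/D_n^2\neq0$. Thus the three polynomials exist.

It remains to prove \eqref{asy-gamma}. Put $h=\gamma_{n,n}^{-2}$, so that $\log(h(t)/h(0))=-n\int_0^tu\,dt$. Define
\[
\ell(m,r,t)=(2m+1)\log\frac{1+r}{2}-m\log r-A-\frac tP,\qquad \Theta=-\frac{n\eps^3A_*}{2}.
\]
Differentiation in $r$ shows that $-\int_0^{T(r)}dt/P=\ell(m,r,T(r))$. Let $t_0$ correspond to the point $s_0$ in the proof of Proposition \ref{prop:Y}. Between $t_*$ and $t_0$ we have $P_*/P=1-\eps\sqrt{-s/6}+O(\eps^2)$, so
\[
-n\int_0^{t_0}\frac{dt}{P}=n\ell(m,r_*,t_0)+4\Theta(-s_0/6)^{3/2}+O(n^{-3/5}).
\]
For the remaining part of the integral we use \eqref{uZ}, \eqref{Aq} and Proposition \ref{prop:gen}:
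\begin{align*}
-n\int_0^{t_0}\Big(u-\frac1P\Big)dt
&=\frac{n\eps^3}{2}\int_R^\infty Aq_n^{-3/4}Z_n^\alpha\,(1+O(\eps))\,d\xi\\
&=-\Theta\int_R^\infty\Big(q_\infty^{-3/4}Z_\infty^\alpha+O(\eps\xi^{-7/5})\Big)d\xi\\
&=-\Theta\int_{-\infty}^{s_0}\big(y_\alpha-\sqrt{-s/6}\,\big)ds+O(n^{-3/5}).
\end{align*}
As $s\to-\infty$ we have $y_\alpha=\sqrt{-s/6}+O(s^{-2})$. By \eqref{PI} this gives $y_\alpha''\to0$, hence $y_\alpha'\to0$ and $\mathcal H_\alpha-4(-s/6)^{3/2}\to0$. So the last integral equals $4(-s_0/6)^{3/2}-\mathcal H_\alpha(s_0)$. Adding the two parts, we get
\begin{equation}\label{logh}
\log\frac{h(t)}{h(0)}=n\ell(m,r_*,t)+\Theta\,\mathcal H_\alpha(s)+O(n^{-3/5})
\end{equation}
at $s=s_0$. By Proposition \ref{prop:Y}, the $s$-derivatives of the left side and of the two main terms on the right agree up to $O(n\eps^4)=O(n^{-3/5})$. Hence \eqref{logh} holds on compact sets free of poles.

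At $t=T(r)$ we have $\partial_r\ell=0$. Since $A/P$ does not depend on $m$, we also have $\partial_m\ell=\log\frac{(1+r)^2}{4r}$ there. Expanding about $m=1$ and using \eqref{values}, we find
\[
n\ell(m,r_*,t)=n(l+3-\log4)+\frac12\log\frac{(b-a)^2}{32}+O(n^{-4/5}).
\]
The Laguerre norm is $h(0)=n!\,(2n)!\,n^{-3n-1}=2^{3/2}\pi\,4^ne^{-3n}(1+O(1/n))$. Finally,
\[
\Theta=2(2a)^{2/5}(b-a)^{-3/5}n^{-1/5}(1+O(1/n)).
\]
Substituting these three formulas and $s=s^*+O(n^{-1/5})$ into \eqref{logh} gives \eqref{asy-gamma}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} P.~Bleher and A.~Dea\~no, Painlev\'e I double scaling limit in the cubic random matrix model, arXiv:1310.3768.
\bibitem{CI} Y.~Chen and A.~Its, Painlev\'e III and a singular linear statistics in Hermitian random matrix ensembles, I, \emph{J. Approx. Theory} 162 (2010), 270--297.
\bibitem{Chi} H.~Chiba, Periodic orbits and chaos in fast-slow systems with Bogdanov--Takens type fold points, arXiv:0812.1446.
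\bibitem{CHT} O.~Costin, M.~Huang and S.~Tanveer, Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of $P_I$, \emph{Duke Math. J.} 163 (2014), 665--704.
\bibitem{Dea} A.~Dea\~no, On the Riemann--Hilbert approach to asymptotics of tronqu\'ee solutions of Painlev\'e I, arXiv:2301.11188.
\bibitem{DK} M.~Duits and A.B.J.~Kuijlaars, Painlev\'e I asymptotics for orthogonal polynomials with respect to a varying quartic weight, \emph{Nonlinearity} 19 (2006), 2211--2245.
\bibitem{FIK} A.S.~Fokas, A.R.~Its and A.V.~Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} 147 (1992), 395--430.
\bibitem{Hab} R.~Haberman, Slowly varying jump and transition phenomena associated with algebraic bifurcation problems, \emph{SIAM J. Appl. Math.} 37 (1979), 69--106.
\bibitem{JK} N.~Joshi and A.V.~Kitaev, On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation, \emph{Stud. Appl. Math.} 107 (2001), 253--291.
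\bibitem{Kap} A.A.~Kapaev, Quasi-linear Stokes phenomenon for the Painlev\'e first equation, \emph{J. Phys. A} 37 (2004), 11149--11167.
\bibitem{KT} T.~Kawai and Y.~Takei, WKB analysis of Painlev\'e transcendents with a large parameter, I, \emph{Adv. Math.} 118 (1996), 1--33.
\bibitem{PP} H.~Pan and A.~Prokhorov, Asymptotic properties of special function solutions of the Painlev\'e III equation for fixed parameters, arXiv:2407.04852.
\bibitem{TM} C.~Texier and S.N.~Majumdar, Wigner time-delay distribution in chaotic cavities and freezing transition, \emph{Phys. Rev. Lett.} 110 (2013), 250602.
\bibitem{XDZ} S.-X.~Xu, D.~Dai and Y.-Q.~Zhao, Hankel determinants for a singular complex weight and the first and third Painlev\'e transcendents, arXiv:1509.07015.
\end{thebibliography}

\end{document}
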